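\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{example}{Example}
\newtheorem*{notation}{Notation}

\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Man}{\mathrm{Man}}
\newcommand{\SJ}{\mathrm{SJ}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ssk}{\smallskip}

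\begin{document}

\title[Product preserving functors over local fields]{Product preserving functors, algebraic rings, and natural bundles over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{58A32, 58A20, 26E30, 12H05, 14L15}

\keywords{Weil functor, product preserving functor, natural bundle, simplicial jet, local field, algebraic ring, prolongation}

\begin{abstract}
We classify all {\em product preserving functors} on smooth manifolds over a non-archimedean local field, without assuming continuity or locality. Over $\Q_p$ they are the finite products of Weil functors. In {\em positive characteristic} there are many more. They correspond to algebraic rings with a continuous coefficient field, and they include Frobenius twists and the prolongations of differential algebra. We also prove that, in every characteristic, a {\em natural bundle} depends locally on a simplicial jet of finite order, and we show that the automatic regularity theorem of Epstein and Thurston fails in positive characteristic.
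\end{abstract}

\maketitle

\section*{Introduction}

Over the real numbers, two theorems explain why jets govern differential geometry: every product preserving bundle functor is a Weil functor (\cite{Eck, KM, Lu}), and every natural bundle has finite order (\cite{PT, ET}). Bertram \cite{Be13} introduced simplicial differential calculus in order to have jets in positive characteristic. He used it to construct the Weil functors $\SJ^k$ of the algebras $\K[X]/(X^{k+1})$, and he proposed it as the right setting for a theory of Weil functors in all characteristics. The test of such a proposal is the converse question: does the construction give everything? We answer this question over all non-archimedean local fields. Simplicial jets do carry all the information. The Weil functors, however, exhaust the product preserving bundle functors only in characteristic zero, and we determine the missing ones.

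\ssk
The new phenomena are already visible at first order. Let $\K=\F_q((t))$, write $c'=dc/dt$, and let $f:\K\to\K$ be smooth with derivative $Df$. Besides the tangent map $(x,v)\mapsto(f(x),Df(x)v)$, consider
$$
(x,v)\mapsto\bigl(f(x),\,Df(x)^p\,v\bigr),\qquad
(x,v)\mapsto\bigl(f(x),\,Df(x)(v-x')+f(x)'\bigr).
$$
Both obey the chain rule. The first is a Frobenius twist. The second turns out to be smooth, although $x\mapsto x'$ is nowhere differentiable; for a polynomial $f=\sum c_jx^j$ its last component is $Df(x)v+\sum c_j'x^j$. Both formulae define product preserving bundle functors, and neither is isomorphic to a Weil functor. The second even turns the smooth family of translations into a family which is not smooth. Over $\R$, this is impossible by a theorem of Epstein and Thurston \cite{ET}.

\ssk
To describe the general case we allow two local fields $\K$ and $\LL$. An {\em algebraic ring} is a space $\A=\LL^d$ with a commutative ring structure given by polynomial maps; it need not be an $\LL$-algebra. A {\em Weil pair} is an algebraic ring together with a continuous homomorphism $e:\K\to\A$ that makes it a finite product of Weil algebras over $\K$. The map $e$ need not be smooth. Every Weil pair defines a functor from $\K$-manifolds to $\LL$-manifolds (Theorem \ref{Construction}), and our main result is the converse (Theorem \ref{Main}): {\em The category of all product preserving functors from smooth $\K$-manifolds to smooth $\LL$-manifolds is equivalent to the category of Weil pairs.} Thus every such functor is topologically a product of Weil functors, and its smooth structure is given by algebraic data. In particular (Corollary \ref{Recognition}): {\em In characteristic zero, every product preserving bundle functor is a Weil functor. In any characteristic, the products of Weil functors are characterized by one condition on the differentials of homotheties.}

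\ssk
Two difficulties have to be overcome. First, nothing is assumed about the way $Ff$ depends on $f$, so continuity has to be proved. Second, smooth maps in characteristic $p$ are very flexible: Gl\"ockner \cite{Gl05} found smooth Lie groups with no compatible analytic structure. We show that smooth {\em rings} are rigid (Theorem \ref{Algebraicity}): {\em A smooth ring that receives a continuous homomorphism from a local field is algebraic.} The reason is dynamical. Multiplication by a uniformizer is a contraction, and the ring operations are polynomial in its normal coordinates.

\ssk
In the last chapter we drop the condition on products and consider arbitrary natural bundles. We prove (Theorem \ref{FiniteOrder}): {\em On each compact part of a fibre, the action of a local diffeomorphism depends only on a simplicial jet of finite order.} Again no regularity is assumed. In contrast to the real case, there need be no bound valid on the whole fibre.

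\ssk
Here are some remarks on earlier work. The real theory is presented in \cite{KMS}, Chapters V and VIII, and we take from it two ideas: to study the ring $F\K$, and to glue a sequence of germs into one map. Bertram and Souvay \cite{BS} extended the construction of \cite{Be13} to all Weil algebras over general base rings. To our knowledge, no converse and no finite order theorem was known over a non-archimedean field. In algebraic geometry, algebraic rings and the associated functors are due to Greenberg \cite{Gr61, Gr64}. Prolongations along derivations and more general operators are studied in \cite{Bu, MS}, and operators with values in ring schemes in \cite{GK}. What is new here is that these constructions act on smooth maps and that there are no others. The normal forms of Section 1.2 adapt those of Sternberg \cite{St} and of Guysinsky and Katok \cite{GuK}. Lemma \ref{Approx} is a version in several variables of a familiar principle of $p$-adic analysis (cf.\ \cite{Co}).

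\ssk
Two problems remain open here. We do not decide whether general natural bundles are automatically regular in characteristic zero, and we do not treat base fields that are not locally compact.

\begin{notation}
$\K$ and $\LL$ are non-archimedean local fields of any characteristic. We write $\OO$ for the valuation ring of $\K$, $t$ for a uniformizer and $p$ for the residue characteristic. The space $\K^n$ carries the maximum norm, and a {\em ball} of radius $|t|^j$ is a coset of $t^j\OO^n$. {\em Smooth} means of class $\CC^{[\infty]}$ in the sense of \cite{BGN, Be13}. We use freely that the classes $\CC^{[k]}$ are local (\cite{BGN}, Lemma 4.9), and that a smooth map with invertible differential is a local diffeomorphism (\cite{Gl06}). The objects of $\Man_\K$ are the non-empty, Hausdorff, second countable smooth manifolds modelled on some $\K^n$. Rings are commutative and unital. The letter $C$ denotes constants that may change from line to line.
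\end{notation}

\section{Differential calculus over local fields}

\subsection{Taylor's formula and polynomial approximation}

A continuous map $f$ is of class $\CC^{[k]}$, $k\ge1$, if $(f(x+sv)-f(x))/s$ extends to a map $f^{[1]}(x,v,s)$ of class $\CC^{[k-1]}$. Let $f$ be smooth on $U$, where $U$ is a ball or all of $\K^n$. Changing one coordinate at a time gives $f(y)-f(x)=\sum_i R_i(x,y)(y_i-x_i)$ with smooth $R_i$. Repeating this with the $R_i(x,\cdot)$, we get for every $k\ge0$
\begin{equation}\label{Taylor}
f(y)=\sum_{|\beta|\le k}D_\beta f(x)(y-x)^\beta+\sum_{|\beta|=k+1}R_\beta(x,y)(y-x)^\beta ,
\end{equation}
with smooth coefficients. The $D_\beta f$ are uniquely determined, and $R_\beta(x,x)=D_\beta f(x)$. By Theorem 1.7 of \cite{Be13}, the first sum contains the same information as the simplicial jet $\SJ^kf$ over $x$. The case $k=0$ shows that a smooth map whose differential at a point is the identity is an isometry near that point.

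We need a converse of (\ref{Taylor}).

\begin{lemma}\label{Approx}
Let $B\subset\K^n$ be a ball and $f:B\to\K^m$ a map. Assume there are constants $C$ and $d_0$ such that, on every ball in $B$ of any radius $\rho$, the map $f$ differs by at most $C\rho^{k+1}$ from a polynomial map of degree at most $d_0$. Then $f$ is of class $\CC^{[k]}$.
\end{lemma}

\begin{proof}
We may assume $B=\OO^n$ and $m=1$. Let $\EE_j$ be the space of functions $g$ on $\OO^n$ such that, for each $a\in\OO^n$, the function $u\mapsto g(a+t^ju)$ on $\OO^n$ is a power series whose coefficients tend to zero. Let $\|g\|_j$ be the largest absolute value of these coefficients. We claim, for all $n$:
\begin{equation}\label{Series}
f=\sum_j g_j,\quad g_j\in\EE_j,\quad |t|^{-jk}\|g_j\|_j\to0\quad\Longrightarrow\quad f\mbox{ is }\CC^{[k]} .
\end{equation}
For $k=0$ the series converges uniformly. Let $k\ge1$. If $g\in\EE_j$, then $g(x+sv)-g(x)$ belongs to the space $\EE_j$ on $\OO^{2n+1}$, with norm at most $\|g\|_j$. On a ball where $s=t^j\sigma$, its power series is divisible by $\sigma$. On a ball where $s=s_0+t^j\sigma$ with $|s_0|>|t|^j$, the function $1/s$ is a power series in $\sigma$ with coefficients tending to zero and bounded by $|t|^{-j}$. Hence $g^{[1]}\in\EE_j$ on $\OO^{2n+1}$, and $\|g^{[1]}\|_j\le|t|^{-j}\|g\|_j$. By induction, $\sum g_j^{[1]}$ is a $\CC^{[k-1]}$-extension of the difference quotient of $f$ to $\OO^{2n+1}$. The other points $(x,v,0)$ are covered by the rule $f^{[1]}(x,v,s)=c^{-1}f^{[1]}(x,cv,s/c)$. Where $s\ne0$, the quotient is $\CC^{[k-1]}$ because $f$ is. This proves (\ref{Series}).

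Now let $f_j$ be the piecewise polynomial approximation of $f$ on the balls of radius $|t|^j$, and put $g_0=f_0$, $g_j=f_j-f_{j-1}$. Then $\sup|g_j|\le C|t|^{j(k+1)}$. All norms on the polynomials of degree at most $d_0$ are equivalent, so $\|g_j\|_j\le C|t|^{j(k+1)}$, and (\ref{Series}) applies.
\end{proof}

\subsection{Contractions and their normal forms}

\begin{definition}
A {\em contraction} is a diffeomorphism $\alpha$ of a manifold $M$, with a fixed point $o$, such that $(T_o\alpha)^j\to0$ and $\alpha^j(x)\to o$ for every $x\in M$, as $j\to\infty$. A contraction $P$ of $\K^d$ is {\em algebraic} if the maps $P^j$, $j\in\Z$, are polynomial of bounded degree.
\end{definition}

Direct products and positive powers of algebraic contractions are algebraic contractions. If $P$ is algebraic, the components of all $P^j$ span a finite-dimensional space, on which composition with $P^{-1}$ acts linearly. So the coefficients of $P^{-j}$ grow at most exponentially, and there is $\Gamma>1$ such that
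\begin{equation}\label{Lip}
|P^{-j}(x)-P^{-j}(y)|\le\Gamma^j|x-y|\qquad(x,y\in\OO^d,\ j\ge0).
\end{equation}

\begin{theorem}\label{Normal}
\begin{enumerate}[label=\roman*\emph{)},leftmargin=*]
\item If $P$ and $Q$ are algebraic contractions, then every smooth map $h$ with $h\circ P=Q\circ h$ is polynomial.
\item Every contraction $\alpha$ is conjugate, by a diffeomorphism $M\to\K^d$, to an algebraic contraction. If $T_o\alpha=\lambda\,\id$, then $\alpha$ is conjugate to $\lambda\,\id$.
\end{enumerate}
\end{theorem}

\begin{proof}
i) We move both fixed points to the origin; then $h(0)=0$. Some power of $dP(0)$ has norm less than one, so there is $\theta<1$ with $|P^jx|=O(\theta^j)$ for each $x$. Take $\Gamma$ as in (\ref{Lip}) for $Q$, choose $k$ with $\Gamma\theta^{k+1}<1$, and let $h_k$ be the Taylor polynomial of order $k$ of $h$ at $0$. Since $h=Q^{-j}hP^j$, we have for each $x$
$$
|h(x)-Q^{-j}h_kP^j(x)|=O(\Gamma^j\theta^{j(k+1)})\to0 .
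$$
Thus $h$ is a pointwise limit of polynomial maps of bounded degree, hence polynomial.

\ssk
ii) Let $\Lambda=T_o\alpha$. Conjugate eigenvalues have the same absolute value, so $T_oM$ splits over $\K$ according to the absolute values of the eigenvalues. Choose a chart centred at $o$ and adapted to this splitting. Give the coordinate $x_i$ the {\em weight} $w_i>0$, where $\exp(-w_i)$ is the corresponding absolute value.

It suffices to treat a power $\alpha^m$: once $\alpha^m$ is algebraic, $\alpha$ is polynomial by i), and its iterates have bounded degree. So we may assume $\theta:=\|\Lambda\|<1$. If $\Lambda$ is scalar, this already holds for $m=1$.

{\em The normal form.} Call a monomial $x^\beta$ in the $i$-th component of a map {\em low} if $\sum_l\beta_lw_l\le w_i$, and {\em high} otherwise. Low monomials have degree at most $\max w_l/\min w_l$. A change of chart $x+u(x)$, with $u$ homogeneous of degree $k\ge2$, adds $u\circ\Lambda-\Lambda\circ u$ to the term of degree $k$ of $\alpha$, and leaves the lower terms unchanged. The operator $u\mapsto\Lambda^{-1}\circ u\circ\Lambda$ preserves the span of the high monomials of degree $k$. Its eigenvalues there have absolute value $\exp(w_i-\sum\beta_lw_l)<1$. Hence the high monomials can be removed, degree by degree. We obtain a polynomial map $P$, with linear part $\Lambda$ and only low monomials, such that for every large $k$ there is a chart in which
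$$
\alpha(x)=P(x)+O(|x|^{k+1}).
$$
The nonlinear terms in the $i$-th component of $P$ involve only variables of weight less than $w_i$. By induction on the weight, $P$ has a polynomial inverse with only low monomials, and $P^j(x)\to0$ for all $x\in\K^d$. Maps with only low monomials are closed under composition. So $P$ is an algebraic contraction. If $\Lambda$ is scalar, then $P=\Lambda$.

{\em The conjugacy.} Take $\Gamma$ from (\ref{Lip}) and fix a large $k$ with $\eps:=\Gamma\theta^{k+1}<1$. On a small ball $B\subset\OO^d$ around $0$ we have $|\alpha(x)|,|P(x)|\le\theta|x|$. There the maps $h_j=P^{-j}\alpha^j$ satisfy
$$
|h_{j+1}(x)-h_j(x)|\le\Gamma^{j+1}|\alpha(\alpha^jx)-P(\alpha^jx)|\le C\eps^j|x|^{k+1}.
$$
So they converge to a map $h$ with $|h-h_j|\le C\eps^j$, $h(x)=x+O(|x|^2)$ and $h\alpha=Ph$. We extend $h$ to $M$ by $h=P^{-j}h\alpha^j$.

{\em Smoothness.} Fix $l\ge1$, write $\Gamma=\eps^{-\kappa}$, and choose an integer $N\ge(1+\kappa)(l+1)$. Call a map $\phi:\OO^d\to\OO^d$ {\em integral} if for each $x$ there is a polynomial map $\phi_x$ over $\OO$, of degree less than $N$, with $|\phi(x+u)-\phi_x(u)|\le|u|^N$ for all $u\in\OO^d$. Composing and truncating these polynomials shows that a composite of integral maps is integral. By (\ref{Taylor}), the map $x\mapsto c^{-1}\alpha(cx)$ is integral for some small $c\neq 0$, and hence so are its iterates.

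Consequently, on each ball of radius $\rho$ in $c\OO^d$, the map $\alpha^j$ is within $C\rho^N$ of a polynomial map of degree less than $N$ with values in $\OO^d$, where $C$ does not depend on $j$. By (\ref{Lip}), $h$ is within $C(\eps^j+\Gamma^j\rho^N)$ of a polynomial map whose degree is bounded independently of $j$ and of the ball. Take the least $j\ge 0$ with $\eps^j\le\rho^{l+1}$. Then $\Gamma^j\le\Gamma\rho^{-\kappa(l+1)}$, so the error is at most $C\rho^{l+1}$. By Lemma \ref{Approx}, $h$ is $\CC^{[l]}$ near $o$. Since $h=P^{-j}h\alpha^j$, it is $\CC^{[l]}$ on all of $M$.

Thus $h$ is smooth, and it is a diffeomorphism from a neighbourhood of $o$ onto a neighbourhood of $0$. All orbits of $\alpha$, resp.\ $P$, eventually stay in these neighbourhoods. Hence $h:M\to\K^d$ is a bijective local diffeomorphism.
\end{proof}

\section{Algebraic rings and scalar extension}

In this chapter we show that the smooth rings of interest to us are algebraic, and we attach functors to them.

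\subsection{Smooth rings and algebraic rings}

\begin{definition}
A {\em smooth ring} over $\LL$ is an object of $\Man_\LL$ with a ring structure whose addition and multiplication are smooth. It is an {\em algebraic ring} if the manifold is $\LL^d$ and both operations are polynomial maps.
\end{definition}

For an element $a$ of a smooth ring $A$, let $\tau(a)\in\mathrm{End}_\LL(T_0A)$ be the differential at $0$ of multiplication by $a$. The differential of the addition at $(0,0)$ is the sum of tangent vectors, so $\tau$ is a continuous ring homomorphism.

\begin{theorem}\label{Algebraicity}
Let $A$ be a smooth ring over $\LL$ and $e:\K\to A$ a continuous homomorphism.
\begin{enumerate}[label=\roman*\emph{)},leftmargin=*]
\item $A$ is isomorphic, as a smooth ring, to an algebraic ring.
\item If $A$ is algebraic, every smooth homomorphism $\mu$ from $A$ to an algebraic ring is polynomial.
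\item If $\tau(e(c))$ is scalar for some $c\in\K$ with $0<|c|<1$, then $A$ is isomorphic, as a smooth ring, to a finite-dimensional $\LL$-algebra.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $0<|c|<1$, and let $\alpha$ be multiplication by $e(c)$. Since $e(c)$ is invertible and $e(c)^j\to0$, the map $\alpha$ is a contraction. By Theorem \ref{Normal}, applied over $\LL$, we may assume that it is an algebraic contraction of $\LL^d$. Addition intertwines $\alpha\times\alpha$ with $\alpha$, and multiplication intertwines $\alpha\times\alpha$ with $\alpha^2$. So both are polynomial, which proves i).

In any algebraic ring, the degree of multiplication by a fixed element is at most the degree of the product map. Hence, in ii), multiplication by $e(c)$ and by $\mu(e(c))$ are algebraic contractions. They are intertwined by $\mu$, so $\mu$ is polynomial.

In iii) we may assume $\alpha=\lambda\,\id$ with $0<|\lambda|<1$. A polynomial map commuting with multiplication by $\lambda$ is linear. So the addition is linear, hence equal to the vector addition, and the product is linear in each variable.
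\end{proof}

\subsection{Weil pairs and their functors}

A {\em Weil algebra} is a finite-dimensional $\K$-algebra $A=\K\oplus N$, where $N$ is a nilpotent ideal. Its {\em Weil functor} $T^A$ (see \cite{BS}) is given in charts by
\begin{equation}\label{Weil}
T^Af(x+\nu)=\sum_\beta D_\beta f(x)\,\nu^\beta\qquad(x\in U\subset\K^n,\ \nu\in N^n).
\end{equation}
It preserves direct products, it respects sums and products of functions, and on polynomials it is scalar extension. For $A=\K[X]/(X^{k+1})$ it is $\SJ^k$.

\begin{definition}
A {\em Weil pair} $(\A,e)$ consists of an algebraic ring $\A$ over $\LL$ and a continuous homomorphism $e:\K\to\A$ such that, as a $\K$-algebra via $e$, the ring $\A$ is a product $A_1\times\dots\times A_s$ of Weil algebras, $s\ge0$. A {\em morphism} $(\A,e)\to(\A',e')$ is a polynomial ring homomorphism $\mu$ with $\mu\circ e=e'$.
\end{definition}

We write $\pi_i:\A\to\K$ for the projection onto the residue field of $A_i$. The ring $\A$ now has two metrics: the distance $\dist$ of $\LL^d$, and the one given by the maximum norm $\|\cdot\|$ in some $\K$-basis. They define the same topology, because $\A$ is a finite-dimensional Hausdorff topological $\K$-vector space. Below, sums and differences in $\A$ always refer to the ring structure.

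\begin{lemma}\label{Holder}
There is $\eta>0$ such that on every compact subset of $\A$, with a constant depending on the subset,
$$
\|a-b\|\le C\,\dist(a,b)^\eta,\qquad \dist(a,b)\le C\,\|a-b\|^\eta .
$$
\end{lemma}

\begin{proof}
Addition and subtraction are polynomial, hence Lipschitz for $\dist$ on compact sets. So $\dist(a,b)$ is comparable to $\dist(a-b,0)$ there. It therefore suffices to treat $b=0$ and $a\neq0$ in the compact set $\Omega=\{\|a\|\le1\}$. Write $a=e(t)^ja_0$ with $\|a_0\|=1$, so that $\|a\|=|t|^j$.

Multiplication by $e(t)^{-1}$ has some Lipschitz constant $\Gamma>1$ on $\Omega$, and $\dist(a_0,0)$ is bounded below. Hence $\Gamma^{-j}\le C\,\dist(a,0)$. As $m\to\infty$, multiplication by $e(t)^m$ tends coefficientwise to a constant map. For some $m$ it therefore has Lipschitz constant at most $1/2$ on $\Omega$, and so $\dist(a,0)\le C\,2^{-j/m}$. These two estimates give the claim.
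\end{proof}

\begin{theorem}\label{Construction}
Let $(\A,e)$ be a Weil pair, $\A=\LL^d$. For smooth maps $f_i:U_i\to\K^m$ on open sets $U_i\subset\K^n$, the map
$$
\Phi=T^{A_1}f_1\times\dots\times T^{A_s}f_s:\ \{a\in\A^n\mid\pi_i(a)\in U_i\mbox{ for all }i\}\to\A^m
$$
is smooth over $\LL$. Consequently
$$
T^{(\A,e)}M:=T^{A_1}M\times\dots\times T^{A_s}M
$$
is an $\LL$-manifold of dimension $d\cdot\dim M$, and $T^{(\A,e)}:\Man_\K\to\Man_\LL$ is a product preserving functor.
\end{theorem}

\begin{proof}
We may assume $m=1$. Choose $r$ such that the maximal ideals of the $A_i$ satisfy $N_i^{r+1}=0$. Let $B\subset\LL^{dn}$ be a ball so small that each $\pi_i(B)$ lies in a ball in $U_i$, and let $k\ge r$. For $a\in B$, let $Q_a\in\A[X_1,\dots,X_n]$ be the polynomial whose component in $A_i$ is the Taylor polynomial of order $k$ of $f_i$ at $x_i=\pi_i(a)$. The map $b\mapsto Q_a(b)$ is built from $b$ and constants by a bounded number of ring operations. So it is a polynomial map over $\LL$, of degree bounded independently of $a$.

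Let $b\in B$ have components $b_i\in A_i^n$. Applying $T^{A_i}$ to (\ref{Taylor}), we see that the $i$-th component of $\Phi(b)-Q_a(b)$ is
$$
\sum_{|\beta|=k+1}T^{A_i}\bigl(R_\beta(x_i,\cdot)\bigr)(b_i)\cdot(b_i-x_i)^\beta .
$$
The first factors are bounded for $a,b\in B$. Moreover $b_i-x_i=\pi_i(b-a)+\nu$ with bounded $\nu\in N_i^n$, and a product of more than $r$ entries of $\nu$ vanishes. Hence $\|\Phi(b)-Q_a(b)\|\le C\|b-a\|^{k+1-r}$. By Lemma \ref{Holder},
$$
\dist\bigl(\Phi(b),Q_a(b)\bigr)\le C\,\dist(a,b)^{\eta^2(k+1-r)} .
$$
As $k$ is arbitrary and $\eta$ does not depend on it, $\Phi$ is smooth by Lemma \ref{Approx}.

Every $s$-tuple of charts of $M$ gives a chart of $T^{(\A,e)}M$ with values in $\A^n=\LL^{dn}$. The transition maps, and the chart expressions of the maps $T^{(\A,e)}f$, are of the form $\Phi$. This proves the last statement.
\end{proof}

\subsection{Twisted tangent bundles}\label{Twisted}

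For $\LL=\K$, every Weil algebra with its linear structure is a Weil pair, and we recover its Weil functor. If $\K$ is a finite extension of $\LL$, the pair $(\K,\id)$ gives restriction of scalars. Here are the examples from the introduction.

\begin{example}
Let $\K=\LL=\F_q((t))$, let $Q=p^r$ with $r\ge0$, and let $b\in\{0,1\}$. Give $\A=\K^2$ its usual addition, and put
$$
(x,v)\cdot(y,w)=(xy,\ x^Qw+y^Qv),\qquad e(c)=\bigl(c,\ b\,(c')^Q\bigr).
$$
By the Leibniz rule, $e$ is a continuous homomorphism. It makes $\A$ a Weil algebra of dimension $1+Q$, whose maximal ideal $0\times\K$ has square zero. The resulting functor $T_{r,b}$ is a bundle over $M$ of total dimension $2\dim M$. For a function of one variable, (\ref{Weil}) reads
$$
T_{r,b}f(x,v)=\Bigl(f(x),\ Df(x)^Q\,v+b\,\bigl(f(x)'-Df(x)x'\bigr)^Q\Bigr).
$$
The eigenvalues of $\tau(e(t))$ are $t$ and $t^Q$, so $r$ is an invariant of the functor. So is $b$, because $e$ is smooth only for $b=0$. Indeed, $c\mapsto(c')^Q$ vanishes on $p$-th powers. If it were smooth, its Taylor series at $0$ would therefore vanish, which contradicts its values $t^{pjQ}$ at $c=t^{pj+1}$.

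Thus the $T_{r,b}$ are pairwise non-isomorphic. For a Weil functor, $e$ is smooth and $\tau(e(t))=t\,\id$, so only the tangent functor $T_{0,0}$ is a Weil functor. Finally, $T_{r,1}$ sends translation by $c$ to the map $(x,v)\mapsto(x+c,v+(c')^Q)$, which does not depend smoothly on $c$.
\end{example}

\section{The product preserving functors}

\subsection{Classification}

A functor $F$ is {\em product preserving} if the canonical map $F(M\times M')\to FM\times FM'$ is always a diffeomorphism. Such a functor sends a point to a point.

\begin{lemma}\label{Retract}
Let $F,F':\Man_\K\to\Man_\LL$ be functors. Every natural transformation between their restrictions to the full subcategory of the spaces $\K^n$ extends uniquely to $\Man_\K$.
\end{lemma}

\begin{proof}
Every manifold $M$ is a smooth retract of some $\K^n$. Indeed, $M$ is a countable disjoint union of compact open subsets of chart domains, hence of open sets diffeomorphic to balls. If $n=\dim M\ge1$, identify $M$ with a union of cosets of $\OO^n$, and map the other cosets to one point of $M$. If $\dim M=0$, place the points of $M$ in different cosets of $\OO$ in $\K$, and use a locally constant retraction.

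Let $\iota:M\to\K^n$ and $\sigma:\K^n\to M$ satisfy $\sigma\iota=\id$. An extension of a transformation $\mu$ must be given by $\mu_M=F'\sigma\circ\mu_{\K^n}\circ F\iota$. This formula is natural for $f:M_1\to M_2$, because $\mu$ is natural for $\iota_2f\sigma_1$.
\end{proof}

\begin{theorem}\label{Main}
Every product preserving functor $F:\Man_\K\to\Man_\LL$ is isomorphic to $T^{(\A,e)}$ for some Weil pair $(\A,e)$. Evaluation at $\K$ is a bijection from the natural transformations $T^{(\A,e)}\to T^{(\A',e')}$ onto the morphisms $(\A,e)\to(\A',e')$. Thus product preserving functors and Weil pairs form equivalent categories.
\end{theorem}

\begin{proof}
Applying $F$ to the operations of $\K$ makes $A=F\K$ a smooth ring over $\LL$. Applying $F$ to the maps from a point to $\K$ gives a homomorphism $e:\K\to A$, not yet known to be continuous. We identify $F(\K^n)$ with $A^n$. For $a\in A^n$, the map $f\mapsto Ff(a)$ is a $\K$-algebra homomorphism from the smooth functions on $\K^n$ to $A$. It sends the coordinate functions to the entries of $a$. Moreover $Ff(e(x))=e(f(x))$ for $x\in\K^n$.

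Since $A$ is second countable, its open subgroups have countable index. Since $\K$ is uncountable, it follows that
\begin{equation}\label{Open}
\mbox{the only open $\K$-subspace of $A$ is $A$.}
\end{equation}

{\em Step 1: idempotents.} Let $\eps\in A$ be idempotent, and suppose $\tau(\eps)=0$. In a chart centred at $0$ we then have $|\eps a|\le\frac12|a|$ for small $a$. Replacing $a$ by $\eps a$ shows that $\eps a=0$ for small $a$. So the annihilator of $\eps$ is open, and $\eps=0$ by (\ref{Open}).

Hence $\tau$ maps non-zero orthogonal idempotents to non-zero orthogonal projections, and there are at most $\dim A$ of them. We can therefore write $1=\eps_1+\dots+\eps_s$ with non-zero orthogonal idempotents, such that $A_i=\eps_iA$ has no idempotents except $0$ and $\eps_i$.

\ssk
{\em Step 2: base points.} Fix $i$. If $U\subset\K^n$ is open and closed, its characteristic function $1_U$ is smooth and idempotent. So $\eps_iF1_U(a)$ is $0$ or $\eps_i$. In the second case we say that $a\in A^n$ {\em lies over} $U$. This is an open condition on $a$. The sets over which $a$ lies form an ultrafilter of open and closed sets. For a smooth map $f:\K^n\to\K^m$, the point $Ff(a)$ lies over $V$ if and only if $a$ lies over $f^{-1}(V)$.

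If $a,b\in A$ lie over a ball $B$ around $0$, then $(a,b)$ lies over $B\times B$, and so every $\K$-linear combination of $a$ and $b$ lies over some ball. Thus the elements lying over some ball form an open $\K$-subspace. By (\ref{Open}) it is all of $A$. By compactness, each $a\in A$ therefore has a unique point $\pi_i(a)\in\K$ such that $a$ lies over $U$ exactly when $\pi_i(a)\in U$.

The map $\pi_i$ is continuous. Taking products of balls, we see that the same description holds for $a\in A^n$. Hence $\pi_i\circ Ff=f\circ\pi_i$, and in particular $\pi_i$ is a homomorphism of $\K$-algebras. Multiplication by a characteristic function gives
\begin{equation}\label{Local}
f=g\mbox{ near }\pi_i(a)\quad\Longrightarrow\quad\eps_iFf(a)=\eps_iFg(a).
\end{equation}
If $\pi_i(a)\ne0$, choose a smooth $g$ with $xg(x)=1$ near $\pi_i(a)$. Then (\ref{Local}) shows that $\eps_ia$ is a unit of $A_i$. It follows that $\pi_i(1-\eps_i)=0$, and that $A_i$ is a local ring with residue map $\pi_i$.

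\ssk
{\em Step 3: continuity of $e$.} By (\ref{Open}), the kernel of $\pi_i$ is not open. So there is a sequence $a_j\to0$ in $A$ such that the numbers $\rho_j=|\pi_i(a_j)|\le1$ decrease strictly to $0$. Let $c_j\in\K$ satisfy $|c_j|\le\rho_j^{\,j}$. Define $f(x)=c_j$ for $|x|=\rho_j$, and $f(x)=0$ elsewhere. This function is constant on every ball not containing $0$, and it is $O(|x|^k)$ for every $k$. By Lemma \ref{Approx} it is smooth. Hence $Ff$ is continuous, and (\ref{Local}) gives
$$
\eps_ie(c_j)=\eps_iFf(a_j)\to\eps_iFf(0)=0 .
$$
Every null sequence in $\K$ has a subsequence of the form $(c_j)$. So $\eps_ie$ is continuous for each $i$, and hence so is $e$.

\ssk
{\em Step 4: identification of $F$.} Now $A$ is a locally compact topological $\K$-vector space, hence finite-dimensional. Thus each $A_i$ is a Weil algebra. By Theorem \ref{Algebraicity}, $A$ is isomorphic as a smooth ring to an algebraic ring $\A$, and $(\A,e)$ is a Weil pair.

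Let $f:\K^n\to\K$ be smooth and $a\in A^n$. Apply the homomorphism $g\mapsto\eps_iFg(a)$ to (\ref{Taylor}), read as an identity in $y$ with $x=\pi_i(a)$. The functions $y_l-x_l$ are sent into the maximal ideal of $A_i$, so the remainder is sent to zero for large $k$. What is left is
$$
\eps_iFf(a)=T^{A_i}f(\eps_ia).
$$
So $F$ and $T^{(\A,e)}$ are isomorphic on the spaces $\K^n$, and by Lemma \ref{Retract} they are isomorphic.

\ssk
{\em Step 5: natural transformations.} By Lemma \ref{Retract} and preservation of products, a natural transformation is determined by its value $\mu:\A\to\A'$ at $\K$. This is a smooth ring homomorphism with $\mu e=e'$. It is polynomial by Theorem \ref{Algebraicity} ii).

Conversely, let $\mu$ be a morphism of Weil pairs. Each component $\A\to A'_j$ factors through some $A_i$, is $\K$-linear, and maps nilpotent elements to nilpotent elements. By (\ref{Weil}), the maps $\A^n\to(\A')^n$ induced by $\mu$ form a natural transformation on the spaces $\K^n$. It extends by Lemma \ref{Retract}.
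\end{proof}

\subsection{Recognizing the Weil functors}

From now on $\LL=\K$.

\begin{definition}\label{BundleDef}
A {\em bundle functor} is a functor $F:\Man_\K\to\Man_\K$ with natural submersions $\pr:FM\to M$ such that, for every open embedding $f:M\to M'$, the map $Ff$ is a diffeomorphism onto $\pr^{-1}(f(M))$. A functor is {\em regular} if it sends smooth families of maps to smooth families.
\end{definition}

\begin{corollary}\label{Recognition}
Let $F:\Man_\K\to\Man_\K$ be product preserving, with Weil pair $(\A,e)$.
\begin{enumerate}[label=\roman*\emph{)},leftmargin=*]
\item $F$ is regular if and only if $e$ is smooth.
\item $F$ is isomorphic to a finite product of Weil functors if and only if, for all $c\in\K$, the differential of $F(c\,\id_\K)$ at $0$ is $c\,\id$. For $\K=\Q_p$ this always holds.
\item If $\K$ has characteristic zero and $F$ is a bundle functor, then $F$ is isomorphic to a Weil functor.
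\end{enumerate}
\end{corollary}

\begin{proof}
i) If $F$ is regular, apply it to the family of all maps from a point to $\K$. Conversely, if $e$ is smooth, then so is the map $e_Y:Y\to FY$ given by the points of a manifold $Y$. For a smooth family $f:Y\times M\to M'$ we have $F(f(y,\cdot))=Ff(e_Y(y),\cdot)$, so $F$ is regular.

ii) The condition says $\tau(e(c))=c\,\id$, and it is clearly necessary. If it holds, we may take $\A$ to be a $\K$-algebra with its linear structure, by Theorem \ref{Algebraicity} iii). Then $\tau(a)$ is multiplication by $a$, so $e(c)=c\cdot1$. Hence $F$ is the product of the Weil functors $T^{A_i}$ with their usual smooth structures. For $\K=\Q_p$ the condition holds on $\Q$, and by continuity everywhere.

iii) Since $\tau(e(p))=p\,\id$, we may again take $\A$ to be a $\K$-algebra with its linear structure, say with structure map $\iota:\K\to\A$. The projection $\pr:\A\to\K$ is a morphism of Weil pairs, so it is one of the $\pi_i$. The condition on open embeddings gives $\pr^{-1}(\OO)=\bigcap_i\pi_i^{-1}(\OO)$, which forces $s=1$. Being polynomial and additive, $\pr$ is linear. Therefore $e$ and $\iota$ agree modulo nilpotent elements, and by continuity they agree on $\Q_p$. Write $\K=\Q_p(\xi)$. Then $e(\xi)$ and $\iota(\xi)$ are roots of the same separable polynomial and differ by a nilpotent element. So they are equal, and $e=\iota$.
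\end{proof}

By Section \ref{Twisted}, statement iii) and automatic regularity both fail over every local field of positive characteristic.

\section{Natural bundles}

Fix $n\ge1$. A {\em natural bundle} is defined as in Definition \ref{BundleDef}, except that $F$ is given only on $n$-dimensional manifolds and open embeddings. Regularity is not assumed. The group $G$ of germs of diffeomorphisms of $\K^n$ fixing $0$ acts on the fibre $S$ of $E=F(\K^n)$ over $0$. For $r\ge1$, let $G_r\subset G$ be the normal subgroup of germs $x+O(|x|^{r+1})$, that is, of germs whose simplicial $r$-jet at $0$ is that of the identity.

\subsection{Two lemmas on germs}

\begin{lemma}\label{Gluing}
For $j\geq1$, let $f_j$ represent a germ in $G_j$. There are numbers $\delta_j>0$ with the following property. If $\rho_j\in|\K^\times|$, $\rho_j\le\delta_j$ and $\rho_{j+1}\le|t|^2\rho_j$, then the map $g$ that equals $f_j$ on the sphere $|x|=\rho_j$, and the identity elsewhere, is a diffeomorphism of $\K^n$. Moreover, $Fg$ fixes each point of $S$, and its differential there is the identity.
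\end{lemma}

\begin{proof}
Write (\ref{Taylor}) for $f_j-\id$. The $R_\beta$ with $|\beta|\le j$ vanish at $(0,0)$. Choose $\delta_j\le1$ so that they have norm less than $1$ for $|x|,|y|\le\delta_j$. The case $k=0$ shows that $f_j$ has invertible differential on the compact sphere $|x|=\rho_j$, and maps it isometrically into, hence onto, itself. So $g$ is bijective.

We apply Lemma \ref{Approx} to $g-\id$ on $\OO^n$, for a given $k$. A ball either contains $0$ or lies in a sphere. On the spheres with $j>k$ we have $|g(x)-x|\le|x|^{k+1}$, and on a ball of radius $\rho$ in such a sphere the Taylor polynomial of order $k$ has error at most $\rho^{k+1}$. The finitely many spheres with $j\le k$ affect only the constant. Thus $g$ is smooth, with $dg(0)=\id$, and hence a diffeomorphism.

The map $Fg$ is the identity over the union of the spheres of radius $|t|\rho_j$. This union is open and has $0$ in its closure. As $\pr$ is an open map, the closure of its preimage contains $S$. The last claim follows by continuity.
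\end{proof}

\begin{lemma}\label{FiniteIndex}
For every $r\geq 1$ there is $r'$ such that each normal subgroup $H$ of finite index in $G_r$ which contains some $G_j$ contains $G_{r'}$.
\end{lemma}

\begin{proof}
Identify $G_m/G_{m+1}$ with the space $V_m$ of homogeneous polynomial vector fields of degree $m+1$. Commutators induce, up to sign, the Lie bracket $V_i\times V_k\to V_{i+k}$. For $m\ge r$, let $H_m\subset V_m$ be the image of $H\cap G_m$; it has finite index. By descending induction from $j$, it suffices to show that $H_m=V_m$ for all $m$ beyond a bound independent of $H$. In characteristic zero this is clear, since $V_m$ is divisible.

Let $\K$ have characteristic $p$, and let $i,k\ge r$. As $\K$ is infinite, $H_i$ spans $V_i$ over $\K$. Normality gives $[H_i,V_k]\subset H_{i+k}$. Moving scalars into the second argument, we get $[V_i,V_k]\subset H_{i+k}$.

{\em The case $n\ge2$.} Fix a multiple $Q>r$ of $p$, and consider a field $x^\gamma\partial_b$ with $|\gamma|\ge nQ$. Choose $l$ with $\gamma_l\ge Q$, and choose $a\ne b$. Then
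$$
[x_l^Q\partial_a,\ x^\gamma x_l^{-Q}x_a\partial_b]=(\gamma_a+1)\,x^\gamma\partial_b,\qquad
[x_l^Qx_a\partial_a,\ x^\gamma x_l^{-Q}\partial_b]=\gamma_a\,x^\gamma\partial_b .
$$
All four fields have degree at least $r+1$, and one of the two coefficients is non-zero. So $H_m=V_m$ for $m\ge nQ$.

{\em The case $n=1$.} Here $[x^{i+1}\partial,x^{m-i+1}\partial]=(m-2i)x^{m+1}\partial$. Taking $i=r$ or $r+1$ settles all $m\ge2r+2$, unless $p=2$ and $m$ is even.

In this remaining case let $m>4(r+1)$, and choose $i\in\{r,r+1\}$ such that $k=m-2i\equiv2\pmod 4$. We compute in $G_r/G_{m+1}$, that is, modulo $x^{m+2}$, and write $\bar H$ for the image of $H$. Since $2k>m$, the germs $x+u$ with $u=O(x^{k+1})$ compose by adding the terms $u$, and conjugation by $f$ replaces $u$ by $(u\circ f)/Df$. So
$$
B=\{b\in\K\mid x+bx^{k+1}\in\bar H\}
$$
is a subgroup of finite index in $\K$. Take $f=x+ax^{i+1}$ and put $y=ax^i$. Conjugation by $f$ multiplies $bx^{k+1}$ by
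$$
\frac{(1+y)^{k+1}}{1+(i+1)y}=1+iy+y^2+O(y^3).
$$
Hence $\bar H$ contains $x+iab\,x^{k+i+1}+a^2b\,x^{m+1}$ for all $a\in\K$ and $b\in B$. Combining the pairs $(a,b)$ and $(a/t,tb)$ cancels the middle term. Thus $H_m$ contains $(1+t^{-1})a^2b\,x^{m+1}\partial$ for all $a\in\K$ and $b\in B\cap t^{-1}B$. This last subgroup has finite index, so it spans $\K$ over the infinite subfield of squares. Therefore $H_m=V_m$.
\end{proof}

\subsection{Finite order}

\begin{theorem}\label{FiniteOrder}
Let $F$ be a natural bundle over $\K$. For every compact set $X\subset S$ there is $r$ such that $G_r$ fixes $X$ pointwise. Consequently, for a local diffeomorphism $f$ defined near $0$, the restriction of $Ff$ to $X$ depends only on the simplicial $r$-jet of $f$ at $0$.
\end{theorem}

\begin{proof}
It suffices to treat a neighbourhood of a point $z\in S$. Since $\pr$ is a submersion, we can identify a neighbourhood $Z$ of $z$ in $E$ with a ball around the origin in $\K^n\times\K^m$, so that $\pr$ is the first projection. We write $w$ for $(0,w)\in S\cap Z$.

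\ssk
{\em Step 1: for every $\delta>0$, some $G_j$ maps $S\cap Z$ into $Z$ and moves its points by at most $\delta$.} By compactness, it suffices to show that $f_j\in G_j$ and $w_j\to w$ in $S\cap Z$ imply $f_jw_j\to w$. Fix a metric on $E$. Choose points $x_j\ne0$ whose norms $\rho_j$ satisfy the conditions of Lemma \ref{Gluing}, and which are so small that $Ff_j(x_j,w_j)$ is within $1/j$ of $f_jw_j$. With $g$ as in that lemma,
$$
Ff_j(x_j,w_j)=Fg(x_j,w_j)\to Fg(w)=w ,
$$
as required.

\ssk
{\em Step 2: some $G_r$ acts isometrically on some ball $W$ around $z$ in $S\cap Z$.} Otherwise, using Step 1, we find $f_j\in G_j$ preserving $S\cap Z$, and points $v_j,w_j\to z$, with $|f_jv_j-f_jw_j|\ne|v_j-w_j|$. Choose $x_j$ as in Lemma \ref{Gluing}, and so small that still
$$
|Ff_j(x_j,v_j)-Ff_j(x_j,w_j)|\ne|(x_j,v_j)-(x_j,w_j)| .
$$
Then $Fg$ is not an isometry in any neighbourhood of $z$. This is impossible, since $Fg$ is smooth and its differential at $z$ is the identity.

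\ssk
{\em Step 3.} By Step 1 we may enlarge $r$ so that $G_r$ preserves $W$. For each small radius $\delta$, the group $G_r$ then permutes the finitely many balls of radius $\delta$ in $W$. The kernel of this action is normal of finite index, and by Step 1 it contains some $G_j$. By Lemma \ref{FiniteIndex} it contains $G_{r'}$, where $r'$ does not depend on $\delta$. Hence $G_{r'}$ fixes $W$ pointwise.
\end{proof}

We close with three remarks.

\ssk
1. Over $\R$, the order of a natural bundle is bounded in terms of the dimension of its fibre (\cite{PT, ET}). Over $\K$, compactness cannot be omitted in Theorem \ref{FiniteOrder}, even for fibres of dimension zero. Choose a compact open subgroup $U_r$ in each jet group $J_r=G/G_r$, and let $S$ be the countable discrete set $\coprod_rJ_r/U_r$. In charts, put $FU=U\times S$ and $Ff(x,w)=(f(x),f_xw)$, where $f_x(u)=f(x+u)-f(x)$. Since $f_xw$ is locally constant in $x$, this defines a natural bundle. No $G_r$ acts trivially on $S$, because $G_r/G_{r+1}$ is not compact.

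\ssk
2. In characteristic $p$, simplicial jets cannot be replaced by iterated differentials in Theorem \ref{Main}, and one can say exactly when they are needed. The maps $T^{(\A,e)}f$ are determined by the values and the ordinary partial derivatives of $f$ at the base points if and only if $\nu^p=0$ for all nilpotent $\nu\in\A$. In that case (\ref{Weil}) involves only indices $\beta$ for which $\beta!$ is invertible. Otherwise the functions $x^p$ and $0$, whose derivatives agree, are distinguished by the functor over the origin.

\ssk
3. The proof of Theorem \ref{Algebraicity} applies to any smooth structure that is preserved by a contraction. For instance, if a smooth Lie group has an automorphism which is a contraction, then it is isomorphic to $\K^d$ with a polynomial group law. In particular it is analytic, in contrast to the groups of \cite{Gl05}.

\end{document}
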